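\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\be{\boldsymbol{e}}
\def\bm{\boldsymbol{m}}
\def\bw{\boldsymbol{w}}
\def\bs{\boldsymbol{\sigma}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\eps{\varepsilon}
\def\norm#1#2{\|#1\|_{#2}}
\def\set#1#2{\big\{#1\,:\,#2\big\}}
\def\dual#1#2{\langle#1\,,\,#2\rangle}
\DeclareMathOperator{\re}{Re}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Smooth solutions of the LLG equation in 3D]{A short proof of the existence of smooth solutions of the LLG equation in 3D with natural boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feischl and Tran that nearly constant, compatible initial data generate solutions of arbitrarily high regularity to the Neumann problem for the Landau-Lifshitz-Gilbert equation in 3D. Time regularity comes from one contraction argument for $H^2$-valued curves. Spatial regularity then follows from the inverse function theorem and the chain rule.
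\end{abstract}

\maketitle

\section{Introduction}
The Landau-Lifshitz-Gilbert (LLG) equation governs the magnetization of a ferromagnetic body. On bounded 3D domains it has global weak solutions, which need not be unique~\cite{as,vis}. Strong solutions for short times were constructed by Carbou and Fabrie~\cite{CF}. Carbou and Jizzini~\cite{CJ} and Chen and Wang~\cite{CW} obtained short-time solutions of any Sobolev regularity, for compatible data of any size, by Galerkin approximation and higher-order energy estimates.

The subject of this paper is the theorem of Feischl and Tran~\cite{FT}, which gives a solution in the parabolic Sobolev space $H^{k,2k}$ on a prescribed time interval if the initial data is nearly constant. Their proof is an iteration in $H^{k,2k}$. It rests on product and trace estimates in these spaces, maximal regularity of every order for a heat system, an analysis of the residuals and their boundary values, and a Gronwall argument for the unit length constraint.

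The proof below avoids these ingredients. In a stereographic coordinate the constraint disappears and the equation becomes semilinear. We solve it by Duhamel's formula among $H^2$-valued curves of class $C^{k-1}$ with prescribed derivatives at $t=0$. This takes a single smoothing estimate, the same for all $k$. We then read the equation as a nonlinear elliptic problem at each fixed time. By the inverse function theorem, the solution is a smooth function of itself and its time derivative, and this function gains two spatial derivatives. The chain rule does the rest. The conclusion is slightly stronger than in~\cite{FT}: the case $k=2$ is included, and the solution is continuous in time with values in the space $H^{2k}$ of the initial data.

The individual tools are classical, and our contribution is the way they are combined. The stereographic form of the equation goes back to Lakshmanan and Nakamura~\cite{LN}. Guti\'errez and de Laire~\cite{GL} use it together with Duhamel's formula in the whole space; see also~\cite{JT} for its use on the 2D torus. Contraction arguments based on an integrable smoothing estimate are in the tradition of Fujita and Kato~\cite{FK}. Expressing compatibility through the initial time derivatives, and exchanging time derivatives for spatial ones by elliptic theory, are standard for parabolic problems; see Temam~\cite{temam} and, for the LLG equation,~\cite{CJ,CW}. Hypothesis~(ii) below is also used as a sufficient condition for compatibility in~\cite{CW2}.

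\section{The Landau-Lifshitz-Gilbert equation}
Fix a bounded smooth domain $D\subset\R^3$ with boundary $\Gamma$, and positive numbers $T$, $\alpha$, and $C_e$. With $D_T:=(0,T)\times D$, the problem is to find $\bm\colon D_T\to\R^3$ such that
\begin{equation}\label{eq:llg}
\bm_t-\alpha\bm\times\bm_t=-C_e\bm\times\Delta\bm\quad\text{in }D_T
\end{equation}
and
\begin{equation}\label{eq:con}
\partial_n\bm=0\ \text{ on }(0,T)\times\Gamma,\qquad |\bm|=1\ \text{ in }D_T,\qquad \bm(0,\cdot)=\bm^0\ \text{ in }D.
\end{equation}

We write $L^p$ and $H^s$ for the usual spaces on $D$, whether the functions are real, complex, or vector-valued, and we put
\[
V:=\set{v\in H^2}{\partial_nv=0\text{ on }\Gamma},\qquad W:=W^{1,3/2}(D).
\]
The space $V$ carries the $H^2$-norm. For a Banach space $X$ we abbreviate $C^j(X):=C^j([0,T];X)$, with norm $\max_{\ell\le j}\max_t\norm{\partial_t^\ell v(t)}{X}$. As in~\cite{FT}, the space $H^1_\star$ consists of all $v\in H^1$ with $\Delta v\in L^2$ and $\partial_nv=0$, so that $H^2\cap H^1_\star=V$. The symbol $D^jv$ stands for the array of all spatial partial derivatives of order $j$. The norm of $H^{k,2k}(D_T)$ and the seminorm of $H^{2k}$ are
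\[
\norm{v}{H^{k,2k}(D_T)}:=\sum_{j=0}^k\norm{\partial_t^jv}{L^2(0,T;H^{2k-2j})},\qquad
|v|_{H^{2k}}:=\Big(\sum_{j=1}^{2k}\norm{D^jv}{L^2}^2\Big)^{1/2}.
\]

The following result contains Theorem~1 of~\cite{FT}, with the explicit constant $C_{\rm smooth}=2\sqrt T$.

\begin{theorem}\label{thm:main}
For every integer $k\ge2$ there is $\eps_0=\eps_0(D,T,\alpha,C_e,k)>0$ with the following property. Let $|\bm^0|=1$ in $D$ and
\begin{enumerate}
\item $\bm^0\in H^{2k}$;
\item $D^j\bm^0\in H^1_\star$ for $0\le j\le 2k-2$;
\item $|\bm^0|_{H^{2k}}\le\eps_0$.
\end{enumerate}
Then \eqref{eq:llg}--\eqref{eq:con} has a strong solution
$\bm\in\bigcap_{j=0}^kC^j(H^{2k-2j})\subset H^{k,2k}(D_T)$, and
\begin{equation}\label{eq:bound}
\norm{\bm}{H^{k,2k}(D_T)}\le2\sqrt T\,\norm{\bm^0}{H^{2k}}.
\end{equation}
\end{theorem}

In (iii) one could equally keep only the top-order term of the seminorm. Indeed, Green's formula and Poincar\'e's inequality bound $\norm{\nabla v}{L^2}$ by a multiple of $\norm{\Delta v}{L^2}$ for $v\in V$, and this applies to each derivative listed in (ii).

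\section{Auxiliary Results}
Besides Poincar\'e's inequality, the contraction principle, and the inverse function theorem in Banach spaces, we use two textbook facts; see \cite[Chapter~4]{AF} and \cite[Section~5.7]{taylor}.
\begin{itemize}
\item[(A)] There are continuous embeddings $H^1\hookrightarrow L^6$, $W\hookrightarrow L^2$, and $H^2\hookrightarrow C(\overline D)$. For integers $s\ge2$, the space $H^s$ is a Banach algebra.
\item[(B)] For $s\in\N_0$, the map $1-\Delta\colon V\cap H^{s+2}\to H^s$ is an isomorphism. The space $L^2$ has an orthonormal basis of functions $\phi_\nu\in V$ with $-\Delta\phi_\nu=\lambda_\nu\phi_\nu$ and $\lambda_\nu\ge0$.
\end{itemize}
We call a map between Banach spaces \emph{smooth} if it is defined and infinitely Fr\'echet differentiable over $\R$ in a neighbourhood of $0$. Unless stated otherwise, the constants hidden in $\lesssim$ depend only on $D$, $T$, $\alpha$, $C_e$, and $k$.

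We begin with the change of variables from~\cite{LN}. The map
\[
\bs(z):=\frac{\big(z+\bar z,\,-i(z-\bar z),\,1-|z|^2\big)}{1+|z|^2},\qquad z\in\C,
\]
parametrizes the unit sphere without its south pole, and its inverse is $(m_1+im_2)/(1+m_3)$. The equation for the coordinate of $\bm$ is
\begin{equation}\label{eq:u}
u_t=a\big(\Delta u+F(u)\big),\qquad a:=\frac{C_e}{\alpha+i},\qquad
F(u):=-\frac{2\bar u}{1+|u|^2}\,\nabla u\cdot\nabla u,
\end{equation}
where $\nabla v\cdot\nabla w:=\sum_\ell\partial_\ell v\,\partial_\ell w$ involves no conjugation. Note that $\re a>0$.

\begin{lemma}\label{lem:stereo}
If $u\in C^1(H^2)\cap C^0(H^4)$ solves \eqref{eq:u}, then $\bm:=\bs(u)$ solves \eqref{eq:llg}.
\end{lemma}
\begin{proof}
By (A), we may compute pointwise. With $q:=1+|z|^2$, the Wirtinger derivative of $\bs$ is $\bs_z=q^{-2}\big(1-\bar z^2,\,-i(1+\bar z^2),\,-2\bar z\big)$. This formula gives
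\[
\bs\times\bs_z=i\bs_z,\qquad \bs_{zz}=-2\bar zq^{-1}\bs_z,\qquad \bs_{z\bar z}=-2q^{-2}\bs.
\]
Evaluating at $z=u$, we obtain $\bm_t=2\re(\bs_zu_t)$ and
\[
\Delta\bm=2\re\big(\bs_z(\Delta u+F(u))\big)-4q^{-2}|\nabla u|^2\bm.
\]
Since $(1-i\alpha)a=-iC_e$, it follows that
\[
\bm_t-\alpha\bm\times\bm_t+C_e\bm\times\Delta\bm
=2\re\Big(\bs_z\big[(1-i\alpha)u_t+iC_e(\Delta u+F(u))\big]\Big)=0.\qedhere
\]
\end{proof}

The next lemma contains all that we need to know about the nonlinearities. It does not involve time.

\begin{lemma}\label{lem:F}
Let $s\ge2$ be an integer. The maps $v\mapsto\bs(v)$ and $v\mapsto\bs_z(v)$ are smooth from $H^s$ to $H^s$. The map $F$ is smooth from $H^{s+2}$ to $H^s$ and from $H^2$ to $W$, with $F(0)=0$ and $F'(0)=0$.
\end{lemma}
\begin{proof}
The Neumann series shows that $v\mapsto(1+v\bar v)^{-1}$ is smooth in the algebra $H^s$. Hence so are $\bs(v)$, $\bs_z(v)$, and $b(v):=-2\bar v/(1+v\bar v)$. As $F(v)=b(v)\nabla v\cdot\nabla v$, it remains to bound the trilinear map $(b,v,w)\mapsto b\,\nabla v\cdot\nabla w$. From $(H^{s+2})^3$ to $H^s$ it is bounded by (A). It is also bounded from $(H^2)^3$ to $W$: the product lies in $L^\infty\cdot L^6\cdot L^6\subset L^3$, and each term of its gradient lies in $L^6\cdot L^6\cdot L^6\subset L^2$ or in $L^\infty\cdot L^2\cdot L^6\subset L^{3/2}$.
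\end{proof}

Time derivatives of nonlinear expressions are handled by the chain rule in the following form.

\begin{lemma}\label{lem:chain}
Let $\Phi\colon X\to Y$ be smooth and $j\in\N_0$. For all $v,w$ in a sufficiently small ball around $0$ in $C^j(X)$ we have $\Phi(v)\in C^j(Y)$ and
\begin{equation}\label{eq:chain1}
\norm{\Phi(v)-\Phi(0)}{C^j(Y)}\lesssim\norm{v}{C^j(X)}.
\end{equation}
If $\Phi'(0)=0$, then also
\begin{equation}\label{eq:chain2}
\norm{\Phi(v)-\Phi(w)}{C^j(Y)}\lesssim\big(\norm{v}{C^j(X)}+\norm{w}{C^j(X)}\big)\norm{v-w}{C^j(X)}.
\end{equation}
The radius of the ball and the constants depend only on $\Phi$ and $j$.
\end{lemma}
\begin{proof}
By continuity, any finite number of derivatives of $\Phi$ are bounded on some ball around $0$. Thus $\norm{\Phi(v(t))-\Phi(0)}{Y}\lesssim\norm{v(t)}{X}$. For $1\le\ell\le j$, the derivative $\partial_t^\ell\Phi(v)$ is a finite sum of terms $\Phi^{(r)}(v)[\partial_t^{\ell_1}v,\dots,\partial_t^{\ell_r}v]$ with $1\le r\le\ell$ and $\ell_1+\dots+\ell_r=\ell$. This proves \eqref{eq:chain1}. For \eqref{eq:chain2}, write
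\[
\Phi(v)-\Phi(w)=\int_0^1\Phi'\big(w+\theta(v-w)\big)[v-w]\,d\theta,
\]
and use the product rule together with \eqref{eq:chain1} for the smooth map $\Phi'\colon X\to\mathcal L(X,Y)$.
\end{proof}

Our last lemma concerns the linear equation. Let $e^{ta\Delta}$ be the operator on $L^2$ which multiplies $\phi_\nu$ by $e^{-ta\lambda_\nu}$, and put
\[
\cS(g,f)(t):=e^{ta\Delta}g+a\int_0^te^{\tau a\Delta}f(t-\tau)\,d\tau.
\]

\begin{lemma}\label{lem:heat}
Let $g\in V$, $f\in C^0(W)$, and $w:=\cS(g,f)$.
\begin{enumerate}
\item We have $w\in C^0(V)\cap C^1(L^2)$, $w_t=a(\Delta w+f)$, $w(0)=g$, and
\[
\norm{w}{C^0(V)}\lesssim\norm{g}{V}+\norm{f}{C^0(W)}.
\]
\item If $f\in C^1(W)$ and $\widetilde g:=a(\Delta g+f(0))\in V$, then $w\in C^1(V)$ and $w_t=\cS(\widetilde g,f_t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (B), $V$ consists of the sums $\sum v_\nu\phi_\nu$ with $\sum(1+\lambda_\nu)^2|v_\nu|^2<\infty$, and this expression is equivalent to the squared norm. Since $\re a>0$, the operators $e^{ta\Delta}$ are uniformly bounded and strongly continuous on $L^2$ and on $V$. For $0<t\le T$ they map $L^2$ to $V$ with norm $\lesssim t^{-1}$. The same holds with $\bar a$ in place of $a$.

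Let $\norm{\varphi}{L^2}=1$ and $\psi:=e^{t\bar a\Delta}\varphi\in V$. Then $\norm{\nabla\psi}{L^2}^2=-\dual{\Delta\psi}{\psi}\lesssim t^{-1}$ and $\norm{\nabla\psi}{L^6}\lesssim t^{-1}$, so
\[
\norm{\nabla\psi}{L^3}\le\norm{\nabla\psi}{L^2}^{1/2}\norm{\nabla\psi}{L^6}^{1/2}\lesssim t^{-3/4}.
\]
As $\partial_n\psi=0$, Green's formula gives, for $h\in C^\infty(\overline D)$ and by density for all $h\in W$,
\[
|\dual{\Delta e^{ta\Delta}h}{\varphi}|=|\dual{h}{\Delta\psi}|=|\dual{\nabla h}{\nabla\psi}|\lesssim t^{-3/4}\norm{h}{W}.
\]
Hence $\norm{e^{ta\Delta}h}{V}\lesssim t^{-3/4}\norm{h}{W}$. The singularity is integrable, which proves the estimate in (i) and, by dominated convergence, $w\in C^0(V)$.

The coefficients of $w$ are
\[
w_\nu(t)=e^{-ta\lambda_\nu}g_\nu+a\int_0^te^{-\tau a\lambda_\nu}f_\nu(t-\tau)\,d\tau.
\]
They satisfy $w_\nu'=a(-\lambda_\nu w_\nu+f_\nu)$, so $w(t)=g+\int_0^ta(\Delta w+f)\,d\tau$, which completes (i). In case (ii), differentiating the displayed formula shows that $w_\nu'$ is the $\nu$-th coefficient of $\cS(\widetilde g,f_t)$. Thus $w(t)=g+\int_0^t\cS(\widetilde g,f_t)\,d\tau$, and the integrand lies in $C^0(V)$ by (i).
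\end{proof}

\section{Proof of the Main Result}
Put $\eps:=|\bm^0|_{H^{2k}}$. We require $\eps$ to be small finitely many times, always in terms of $D$, $T$, $\alpha$, $C_e$, and $k$ only. Let $\be$ be the value of $\bm^0$ at some point of $D$. By Poincar\'e's inequality, $\bm^0$ differs from its mean by $\lesssim\eps$ in $H^{2k}$, and hence uniformly. Therefore $\norm{\bm^0-\be}{H^{2k}}\lesssim\eps$. The problem and the hypotheses are invariant under rotations of the values of $\bm$, so we may assume $\be=(0,0,1)=\bs(0)$. The Neumann series in $H^{2k}$ then shows that
\[
u_0:=\frac{m^0_1+im^0_2}{1+m^0_3}\quad\text{satisfies}\quad\norm{u_0}{H^{2k}}\lesssim\eps,\qquad\bs(u_0)=\bm^0.
\]

\emph{Initial time derivatives.}
Equation \eqref{eq:u} dictates the derivatives of its solution at $t=0$. Accordingly, we define $u_1,\dots,u_{k-1}$ recursively by
\begin{equation}\label{eq:jets}
u_{j+1}:=a\Big(\Delta u_j+\partial_t^j\big[F(p_j)\big](0)\Big),\qquad
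p_j(t):=\sum_{\ell=0}^j\frac{t^\ell}{\ell!}\,u_\ell .
\end{equation}
Induction, with Lemmas~\ref{lem:F} and~\ref{lem:chain} for $F\colon H^{2k-2j}\to H^{2k-2j-2}$, gives $\norm{u_j}{H^{2k-2j}}\lesssim\eps$. Each step of \eqref{eq:jets} adds at most two spatial derivatives. Hence, pointwise in $D$,
\[
u_j=P_j(\bw_j),\qquad\bw_j:=(\bm^0,D^1\bm^0,\dots,D^{2j}\bm^0),
\]
where $P_j$ is a function of finitely many real variables which is $C^\infty$ where $m_3^0>-1$. For $j\le k-1$, hypotheses (i) and (ii) give $\bw_j\in V$, so $\partial_nu_j=P_j'(\bw_j)\,\partial_n\bw_j=0$. Thus
\begin{equation}\label{eq:comp}
u_j\in V\quad\text{and}\quad\norm{u_j}{V}\lesssim\eps\qquad\text{for }0\le j\le k-1.
\end{equation}
Hypothesis (ii) will not be used again.

\emph{Existence and time regularity.}
Write $\|\cdot\|$ for the norm of $C^{k-1}(V)$. For small $\delta>0$, consider the closed set
\[
M:=\set{v\in C^{k-1}(V)}{\|v\|\le\delta,\ \ \partial_t^jv(0)=u_j\text{ for }0\le j\le k-1}
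\]
and the map $\cT v:=\cS(u_0,F(v))$. Let $v\in M$. Then $F(v)\in C^{k-1}(W)$ by Lemmas~\ref{lem:F} and~\ref{lem:chain}. The curves $v$ and $p_j$ have the same derivatives up to order $j$ at $t=0$, so by the chain rule \eqref{eq:jets} remains true with $F(v)$ in place of $F(p_j)$. In view of \eqref{eq:comp}, we may therefore apply Lemma~\ref{lem:heat}~(ii) $k-1$ times. This gives $\cT v\in C^{k-1}(V)$ and
\[
\partial_t^j\,\cT v=\cS\big(u_j,\partial_t^j[F(v)]\big)\qquad\text{for }0\le j\le k-1.
\]
In particular $\partial_t^j\cT v(0)=u_j$. Moreover, Lemma~\ref{lem:heat}~(i) and \eqref{eq:chain2} yield a constant $C$, independent of $\delta$ and $\eps$, with
\[
\|\cT v\|\le C\eps+C\delta\|v\|,\qquad\|\cT v-\cT w\|\le C\delta\|v-w\|\qquad\text{for }v,w\in M.
\]
Fix $\delta$ with $C\delta\le1/2$, and let $\eps$ be so small that $C\eps\le\delta/2$ and $p_{k-1}\in M$. Then $\cT$ is a contraction of the nonempty set $M$ into itself. By Lemma~\ref{lem:heat}~(i), its fixed point $u$ solves \eqref{eq:u} with $u(0)=u_0$, and
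\begin{equation}\label{eq:time}
\norm{u}{C^{k-1}(V)}\le2C\eps.
\end{equation}

\emph{Spatial regularity.}
With $\Psi(v):=v-\Delta v-F(v)$, equation \eqref{eq:u} reads
\[
\Psi(u)=u-a^{-1}u_t.
\]
For $s=0,2,\dots,2k-2$, the map $\Psi\colon V\cap H^{s+2}\to H^s$ is smooth by Lemma~\ref{lem:F}, and $\Psi'(0)=1-\Delta$ is an isomorphism by (B). The inverse function theorem provides smooth local inverses $\Theta_s\colon H^s\to V\cap H^{s+2}$ with $\Theta_s(0)=0$. For $s=0$ it also shows that $\Psi$ is injective on a ball $B$ around $0$ in $V$. We claim that
\begin{equation}\label{eq:space}
u\in C^j(H^{2k-2j})\quad\text{and}\quad\norm{u}{C^j(H^{2k-2j})}\lesssim\eps\qquad\text{for }0\le j\le k-1.
\end{equation}
The case $j=k-1$ is \eqref{eq:time}. Suppose that the claim holds for some $j\ge1$, and put $s:=2k-2j$. Then $u-a^{-1}u_t$ has norm $\lesssim\eps$ in $C^{j-1}(H^s)$. By Lemma~\ref{lem:chain}, the curve
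\[
\widetilde u:=\Theta_s(u-a^{-1}u_t)
\]
has norm $\lesssim\eps$ in $C^{j-1}(V\cap H^{s+2})$. For small $\eps$, both $u(t)$ and $\widetilde u(t)$ lie in $B$, and they have the same image under $\Psi$. Hence $u=\widetilde u$, which is the claim for $j-1$.

\emph{Return to the sphere.}
By \eqref{eq:space} and Lemma~\ref{lem:stereo}, $\bm:=\bs(u)$ solves \eqref{eq:llg}. It satisfies \eqref{eq:con} because $\partial_nu=0$, $|\bs|=1$, and $\bs(u_0)=\bm^0$. Lemmas~\ref{lem:F} and~\ref{lem:chain} turn \eqref{eq:space} into
\begin{equation}\label{eq:m}
\bm\in C^j(H^{2k-2j})\quad\text{and}\quad\norm{\bm-\be}{C^j(H^{2k-2j})}\lesssim\eps
\end{equation}
for $0\le j\le k-1$. By the same lemmas and \eqref{eq:time}, $u_t=a(\Delta u+F(u))$ has norm $\lesssim\eps$ in $C^{k-1}(L^2)$, and $\bs_z(u)$ has norm $\lesssim1$ in $C^{k-1}(H^2)$. The product rule applied to $\bm_t=2\re(\bs_z(u)u_t)$ thus gives \eqref{eq:m} for $j=k$ as well. Consequently, for some constant $C'$ and small $\eps$,
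\[
\norm{\bm}{H^{k,2k}(D_T)}\le\norm{\be}{H^{k,2k}(D_T)}+C'\eps=\sqrt{T|D|}+C'\eps\le2\sqrt{T|D|}.
\]
Since $\sqrt{|D|}=\norm{\bm^0}{L^2}\le\norm{\bm^0}{H^{2k}}$, this proves \eqref{eq:bound} and Theorem~\ref{thm:main}.\qed

\end{document}
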